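\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
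\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}

\begin{document}

\title{Primitive ideals of twisted affine algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf $2$-cocycles; cotriangular Hopf algebras; Dixmier--Moeglin equivalence; Galois objects; enveloping algebras}

\begin{abstract}
We prove that the twisted Hopf algebra ${}_J\cO(G)_J$ satisfies the Dixmier--Moeglin equivalence, for every complex affine algebraic group $G$ and every Hopf $2$-cocycle $J$. This establishes the conjecture of Bell and Leung for this class of Hopf algebras. The same holds for the twisted coordinate ring of any affine $G$-variety. After a toral part of $J$ is split off, we construct a finite-to-one map from orbits of primitive ideals of the twisted algebra to orbits of primitive ideals of an enveloping algebra.
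\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex affine algebraic group and let $J$ be a Hopf $2$-cocycle for $G$. If $X$ is an affine $G$-scheme of finite type, then
$$f\cdot g=\sum f_0g_0\,J(f_1,g_1)$$
is an associative product on $\cO(X)$, and we denote the resulting algebra by $\cO(X)_J$. Twisting $\cO(G)$ on both sides gives the cotriangular Hopf algebra ${}_J\cO(G)_J$. The torus twists and the Jordanian deformations of simple groups arise in this way, and further families are constructed in \cite{EG1}.

The representation theory of ${}_J\cO(G)_J$ has so far been studied one class of groups at a time. For finite $G$ it was determined by Etingof and Gelaki \cite{EG2}, building on Movshev \cite{Mov}. For unipotent $G$, Gelaki \cite{G2} showed that each simple module lives on one double coset of the support of $J$, and this work was corrected and extended by Brown and Gelaki \cite{BG}. Connected solvable groups are the subject of \cite{G3}, and cocycles for groups with toral identity component are classified in \cite{G4}. For general $G$, we know of no published description of the cocycles, or of the primitive ideals of the twisted algebras.

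A Noetherian $\C$-algebra $E$ satisfies the \emph{Dixmier--Moeglin equivalence} (DME) if the following conditions on a prime ideal $P$ are equivalent: $P$ is primitive; $P$ is locally closed in $\operatorname{Spec}E$; $P$ is rational, meaning that the Goldie quotient ring of $E/P$ has center $\C$. The model is the theorem of Dixmier and Moeglin \cite{Mo} for enveloping algebras. Bell and Leung \cite{BL} conjectured that the DME holds for all affine Noetherian complex Hopf algebras of finite Gelfand--Kirillov dimension, and proved it for cocommutative ones. It is also known for many quantum algebras \cite{GL}, and for Hopf Ore extensions of commutative Hopf domains \cite{BLM}; see \cite{BBS} for recent work on pointed Hopf algebras. It can fail for Ore extensions of commutative affine algebras \cite{BLLM}.

Our goal is the following theorem, which has no hypothesis on $G$ or $J$.

\begin{theorem}\label{main}
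Let $G$ be a complex affine algebraic group, $J$ a Hopf $2$-cocycle for $G$, and $X$ an affine $G$-scheme of finite type. Then $\cO(X)_J$ is Noetherian and satisfies the DME. In particular, this holds for ${}_{J_1}\cO(G)_{J_2}$ for any two cocycles $J_1,J_2$, and the Bell--Leung conjecture is true for ${}_J\cO(G)_J$.
\end{theorem}

The proof reduces to a class of cocycles that we call \emph{Hamiltonian} (Definition \ref{ham}). Such a cocycle comes with a connected subgroup $S\subset G$, a twisted enveloping algebra $U^\omega(\n)$ of $\n=[\Lie S,\Lie S]$, and an algebraic group $\Gamma$ acting on each $\cO(X)_J$. The smash product $\cW=\cO(X)\#U^\omega(\n)$ is a quotient of the enveloping algebra of a finite dimensional Lie algebra, and it controls the primitive ideals.

\begin{theorem}\label{compare}
If $J$ is Hamiltonian, there is a canonical finite-to-one map
$$\Prim(\cO(X)_J)/\Gamma\longrightarrow\Prim(\cW)/S.$$
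If it sends the orbit of $P$ to the orbit of $P'$, then
$$\GK\Big(\cW\big/\textstyle\bigcap_{g\in S}gP'\Big)=\GK\Big(\cO(X)_J\big/\bigcap_{\gamma\in\Gamma}\gamma P\Big)+\dim\n.$$
\end{theorem}

We do not determine the image or the fibers of this map in general. The use of $\Gamma$ is modeled on the stratification theory of Goodearl and Letzter \cite{GL}, in the form given to it by Lorenz \cite{L1,L2}.

The paper is organized as follows. Section \ref{prelim} collects facts on Galois objects and on the DME. In Section \ref{red} we show, by reduction modulo $p$, that a reductive support has toral identity component. This was asked in \cite{G4}, and we need it as a tool. In Section \ref{fact} we use it to factor a cocycle for $GL_n$ into a toral part and a part that can be contracted by a cocharacter. In Section \ref{hamsec} we prove that the contractible part is Hamiltonian. Section \ref{prim} contains the comparison with enveloping algebras, and Section \ref{proofs} completes the proofs of both theorems. Section \ref{ex} gives two examples.

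\section{Preliminaries}\label{prelim}

In \ref{ff}--\ref{supp}, $G$ is an affine group scheme of finite type over a field $k$.

\subsection{Fiber functors}\label{ff}
A \emph{fiber functor} is an exact faithful $k$-linear monoidal functor $F$ from $\Rep(G)$ to vector spaces. It need not respect the flips. We call $F$ \emph{classical} if $\dim FW=\dim W$ for all $W$. We extend $F$ to all rational modules by taking unions, so that it sends $G$-algebras to algebras.

A Hopf $2$-cocycle $J$ defines the tensor structure $w\ot w'\mapsto\sum w_0\ot w_0'J(w_1,w_1')$ on the forgetful functor. The resulting $F$ is classical, and $F(\cO(X))=\cO(X)_J$. The algebra ${}_{J_1}\cO(G)_{J_2}$ is the case where $X=G$ and the cocycle is $J_1^{-1}\ot J_2$ for $G^{\rm op}\times G$.

\subsection{Galois objects}\label{gal}
A \emph{$G$-Galois object} is a nonzero $G$-algebra $A$, with coaction $\rho$, such that $a\ot b\mapsto(a\ot1)\rho(b)$ is a bijection $A\ot A\to A\ot\cO(G)$. By \cite{U}, Galois objects correspond to fiber functors via
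$$F_A(W)=(A\ot W)^G,\qquad A=F(\cO(G)).$$
By \cite{Sch}, every $G$-equivariant left $A$-module $M$ satisfies
\begin{equation}\label{descent}
A\ot M^G\xrightarrow{\ \cong\ }M,
\end{equation}
and similarly on the right. Surjectivity of the Galois map also gives the following, where $\cO(G)^*$ acts on $A$ through $\rho$.
\begin{equation}\label{indep}
\begin{gathered}
\text{If $\phi_1,\dots,\phi_r\in\cO(G)^*$ are linearly independent, $b_i\in A$,}\\
\text{and $\textstyle\sum\phi_i(a)b_i=0$ for all $a\in A$, then all $b_i=0$.}
\end{gathered}
\end{equation}

Put $F=F_A$. The inclusion $FW\subset A\ot W$ is a matrix $u_W\in A\ot\Hom(FW,W)$. It is invertible by \eqref{descent}, it is natural in $W$, and $u_{W\ot W'}=(u_W)_1(u_{W'})_2$. Naturality with respect to the flip gives
\begin{equation}\label{rtt}
(u_W)_1(u_{W'})_2=(u_{W'})_2(u_W)_1\sR_{W,W'},
\end{equation}
where $\sR_{W,W'}\in GL(FW\ot FW')$ is $F({\rm flip})$ followed by the flip of vector spaces. If $V$ is a faithful module, the entries of $u_V$ and $u_V^{-1}$ generate $A$.

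Suppose that $V$ is faithful, self-dual and contains $k$. Let $A_m$ be the span of the entries of $u_{V^{\ot m}}$. It is the image under $F$ of the coefficient space of $V^{\ot m}$. So if $F$ is classical, then
\begin{equation}\label{growth}
\dim A_m=O(m^{\dim G}).
\end{equation}
Conversely, if $A$ has polynomial growth then it has invariant basis number, so the matrices $u_W$ are square and $F$ is classical. In this case we also call $A$ classical.

\subsection{Supports}\label{supp}
Assume that $k$ is algebraically closed and uncountable. The following lemma is a form of the imprimitivity theorem; compare \cite{Mov,Sk,G1}.

\begin{lemma}\label{support}
Let $A$ be a $G$-Galois object, $\fM$ a maximal ideal of $A$, and $S\subset G$ its scheme-theoretic stabilizer.
\begin{enumerate}
\item $\bar A=A/\fM$ is an $S$-Galois object with center $k$, and $F_A\cong F_{\bar A}\circ\Res$. If $A$ is classical, so is $\bar A$.
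\item $G(k)$ permutes the maximal ideals of $A$ transitively.
\item If $F_A$ factors through a fiber functor on $\Rep(G_1)$, for a closed subgroup $G_1\subset G$, then $S$ is conjugate to a subgroup of $G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of $\bar A$ is a field of countable dimension over $k$, so it is $k$. Let $\fM'$ be any maximal ideal. The bijection $\bar A\ot A\to\bar A\ot\cO(G)$ carries $\bar A\ot\fM'$ onto the left ideal generated by $\rho(\fM')$. This ideal is two-sided, because $\rho(A)$ and the central subalgebra $\cO(G)$ generate $\bar A\ot\cO(G)$. So it equals $\bar A\ot I$ for a proper ideal $I$ of $\cO(G)$, and $I$ defines the scheme $\{g\mid g\fM'\subset\fM\}$. This proves (2).

For $\fM'=\fM$ we get $\bar A\ot\bar A\cong\bar A\ot\cO(S)$. The maps $F_A(W)\to F_{\bar A}(W)$ form a monoidal transformation, which is invertible by rigidity. Polynomial growth passes to $\bar A$, so (1) holds.

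In (3), the $G_1$-Galois object is an equivariant quotient of $A$. Choose $\fM$ containing the kernel. Then $\bar A$ is Galois for both $S$ and $S\cap G_1$, so these groups are equal.
\end{proof}

We call $S$ the \emph{support} of $F_A$. Put $F=F_{\bar A}$ and fix a faithful $S$-module $V$. The \emph{slices} of $\sR_{W,V}$ are the operators $({\rm id}\ot\phi)(\sR_{W,V})$ on $FW$, for $\phi\in\End(FV)^*$. Call a linear map $FW\to FW'$ \emph{transparent} if it intertwines the slices. Call a subspace of $FW$ transparent if it is stable under them.

\begin{lemma}\label{transp}
The functor $F$ identifies morphisms of $S$-modules with transparent maps, and submodules with transparent subspaces.
\end{lemma}

\begin{proof}
Images under $F$ are transparent by naturality. Let $\phi$ be a transparent map. By \eqref{rtt}, the entries of $z=u_{W'}\phi u_W^{-1}$ commute with those of $u_V$, so they are scalars. Thus $z$ is an $S$-invariant element of $\Hom(W,W')$, and $F(z)=\phi$.

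Let $Y\subset FW$ be transparent. By \eqref{rtt}, $Y\bar A$ is an $S$-stable sub-bimodule of $\bar A\ot W$. Since $\bar A$ is central simple, it equals $\bar A\ot W'$ for a submodule $W'$, and $Y=FW'$.
\end{proof}

\subsection{The Dixmier--Moeglin equivalence}\label{dme}
Let $E$ be a Noetherian $\C$-algebra of countable dimension. Locally closed primes of $E$ are primitive, and primitive ideals are rational \cite[II.7]{BGo}. So the DME says that rational primes are locally closed. It passes to factor algebras and to matrix algebras.

Let an affine algebraic group $\Gamma$ act rationally on $E$. A $\Gamma$-prime ideal $I$ is \emph{$\Gamma$-locally closed} if it is not the intersection of the $\Gamma$-primes that strictly contain it. It is \emph{$\Gamma$-rational} if the extended centroid of $E/I$ has only scalar invariants. Equivalently, every equivariant bimodule map from a nonzero $\Gamma$-stable ideal of $E/I$ to $E/I$ is a scalar multiple of the inclusion. We use three theorems.

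\begin{itemize}
\item[(M)] (Dixmier, Moeglin \cite{Mo}.) The enveloping algebra of a finite dimensional complex Lie algebra satisfies the DME.
\item[(Lo)] (Lorenz \cite[Theorem 1]{L1}, \cite[Theorem 1]{L2}.) The map $P\mapsto\bigcap_\gamma\gamma P$ is a bijection from $\Gamma$-orbits of rational ideals to $\Gamma$-rational ideals. A rational $P$ is locally closed if and only if its image is $\Gamma$-locally closed. Hence $E$ satisfies the DME if and only if all its $\Gamma$-rational ideals are $\Gamma$-locally closed.
\item[(Le)] (Letzter \cite{Le}; see \cite[Theorem 3.1]{BL}.) Let $E\subset E'$ be Noetherian algebras of countable dimension and finite Gelfand--Kirillov dimension, with $E'$ free of finite rank over $E$ on both sides. Then $E$ satisfies the DME if and only if $E'$ does.
\end{itemize}

\section{Reductive supports}\label{red}

\begin{theorem}\label{toral}
Let $Q$ be a complex reductive group that has a simple classical Galois object. Then $Q^0$ is a torus.
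\end{theorem}

\subsection{Yang--Baxter operators}
Let $V$ be the natural module of $GL_n$, and let $Y$ be an $n$-dimensional vector space. Suppose that $c\in\End(Y\ot Y)$ satisfies $c^2=1$ and the braid relation, so that the symmetric group $\mathfrak S_m$ acts on $Y^{\ot m}$. We call $c$ a \emph{classical symmetry} if the antisymmetrizer has rank $\binom nm$ on $Y^{\ot m}$ for $m\le n+1$. A classical fiber functor $F$ gives the classical symmetry $F({\rm flip})$ on $FV$.

\begin{lemma}\label{yb}
Let the characteristic of $k$ be $0$ or $p>n+1$. Every classical symmetry $c$ comes from a classical fiber functor $F_c$ on $\Rep(GL_n)$. In characteristic $0$, this functor is unique up to isomorphism.
\end{lemma}

\begin{proof}
The algebra $\End_{GL_n}(V^{\ot m})$ is the quotient of $k\mathfrak S_m$ by the ideal generated by the antisymmetrizer on $n+1$ letters \cite{DP}. So $c$ determines a monoidal functor $F$ on sums of summands of tensor powers of $V$. It sends $\det$ to a line, so it extends to the category $\mathcal T$ obtained by inverting $\det$. This is the category of tilting modules \cite{Do}. Its split Grothendieck ring is generated by the modules $\wedge^mV$ and $\det^{-1}$, so $F$ preserves dimensions. In characteristic $0$ we have $\mathcal T=\Rep(GL_n)$, and we are done.

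In characteristic $p$ we use the splitting property of the Steinberg modules $\St_r$, as in \cite{C}. For any $M\in\Rep(GL_n)$ and all large $r$, the module $M\ot\St_r$ is tilting, by the tensor identity and Kempf's vanishing theorem \cite{Ja}. Hence any given short exact sequence splits after tensoring with $\St_r$ for large $r$. Also, $M$ embeds in the tilting module $M\ot\St_r\ot\St_r^*$. It follows that the injective module $\cO(GL_n)$ is a filtered colimit of tilting modules.

Extend $F$ to such colimits and put $A=F(\cO(GL_n))$. This is an algebra, on which $GL_n$ acts through the other translation action. Applying $F$ to the Galois map of $\cO(GL_n)$ shows that the Galois map of $A$ is bijective. An injection $k\to M$ in $\mathcal T$ splits after tensoring with $\St_r$, and $F(\St_r)\ne0$, so $F$ does not kill it. Therefore $1\neq0$ in $A$.

For $M\in\mathcal T$, the isomorphism $\cO(GL_n)\ot M\cong\cO(GL_n)\ot M_{\rm triv}$ gives $FM\cong F_A(M)$, compatibly with tensor products. The functor $F_A$ is classical because tilting modules span the Grothendieck group.
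\end{proof}

\begin{proposition}\label{finite}
Let $F$ be a classical fiber functor on $\Rep(GL_n)$ over a finite field. After extension of scalars to an uncountable algebraically closed field $k$, its support $S$ is a finite group scheme.
\end{proposition}

\begin{proof}
Let $V^{(a)}$ be the $a$-th Frobenius twist of $V$. All the spaces $F(V^{(a)})$ have dimension $n$, and the field is finite. So there are only finitely many possibilities for the matrix $\sR_{V^{(a)},V}$. Hence there is a transparent isomorphism $F(V^{(a)})\cong F(V^{(b)})$ for some $a<b$.

By Lemma \ref{transp}, $V^{(a)}\cong V^{(b)}$ as $S$-modules. On $S$, each $p^b$-th power of a matrix entry is therefore a linear combination of $p^a$-th powers of matrix entries. These equations define a finite scheme.
\end{proof}

\subsection{Proof of Theorem \ref{toral}}
Suppose that $Q^0$ is not a torus, and let $A$ be the given Galois object.

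\emph{Step 1: we may assume that $Q^0$ is semisimple.} Let $Z$ be the connected center of $Q^0$. The weight decomposition $A=\bigoplus_{\chi\in X(Z)}A^\chi$ is a strong grading, and $A^Z$ is a classical Galois object for $Q/Z$. Let $Q_1/Z$ be its support, the stabilizer of a maximal ideal $\fM$. The maximal ideals of $A^Z$ form the variety $Q/Q_1$. The lattice $X(Z)$ acts on them by $\fM'\mapsto A^\chi\fM'A^{-\chi}$, and this action commutes with $Q^0$.

The intersection of the ideals in the orbit $X(Z)\fM$ generates a proper ideal of $A$, so it is zero. It follows that this orbit is Zariski dense. Indeed, $A^Z=(A^Z/\fM\ot\cO(Q/Z))^{Q_1}$ is an algebra of functions on $Q/Z$. If a nonzero $Q_1$-stable ideal $I\subset\cO(Q/Z)$ vanished on the preimage of the orbit, then $(A^Z/\fM\ot I)^{Q_1}\neq0$ would lie in the intersection.

The group $L=Q^0\cap Q_1$ fixes this dense orbit pointwise, so $L$ is normal in $Q^0$. The elements of $X(Z)$ that preserve the component $Q^0/L$ act on it by commuting right translations, with a dense orbit. So $Q^0/L$ is commutative, and $L=Q^0$ because $Q^0/Z$ is semisimple. We now replace $(Q,A)$ by $(Q_1/Z,A^Z/\fM)$.

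\emph{Step 2: specialization.} Embed $Q$ in $GL_n$, and write $F_A\circ\Res=F_c$. Let $\q=\Lie Q=\bigoplus\q_i$ be the decomposition into irreducible $Q$-modules. The $\q_i$ are pairwise non-isomorphic ideals. Let $\nu$ be the constant in Jordan's theorem for $GL_n$. Choose the following $Q$-invariant tensors and maps, all in sums of mixed tensor powers of $V$:
\begin{itemize}
\item a vector $w$ whose annihilator in $\mathfrak{gl}_n=V\ot V^*$ is $\q$;
\item orthogonal projections $e_i$ of $\mathfrak{gl}_n$ onto $\q_i$, and a map $\psi$ with $\psi(\xi w)=\xi-\sum e_i\xi$ for all $\xi\in\mathfrak{gl}_n$;
\item for each $i$, the Casimir tensor $\sum x_a\ot x^a\in\q_i\ot\q_i$, which is symmetric and satisfies $\sum[x_a,[x^a,\xi]]=\xi$ for $\xi\in\q_i$;
\item a projection onto an irreducible $Q$-module $W_0$ with $\dim W_0>\nu$.
\end{itemize}
Their images under $F_c$ are transparent. By Lemma \ref{transp} and Burnside's theorem, the slices generate $\End(FW_0)$ and $\prod_i\End(F\q_i)$.

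On mixed tensor powers, $F_c$ is given by explicit formulas in $c$. So the above data and assertions involve finitely many matrices, polynomial identities and nonzero minors. Choose a finitely generated subring of $\C$ that contains the entries of the matrices, the inverses of the minors, and $1/(n+1)!$. Reduce modulo a maximal ideal of this ring. Lemma \ref{yb} gives a classical fiber functor over a finite field of characteristic $p>n+1$. Let $S$ be its support over $k$, and $\bar A$ its simple Galois object. By Proposition \ref{finite}, $S$ is finite, so $\bar A$ is a matrix algebra.

By Lemma \ref{transp}, the reduced data come from $S$-invariant tensors and maps. They satisfy the same identities, and we keep their names. The $S$-module $W_0$ is irreducible of dimension $>\nu$. The $\q_i$ are irreducible, pairwise non-isomorphic $S$-modules, and they are Lie subalgebras. Since $\Lie S$ kills $w$, it is an $S$-submodule of $\bigoplus\q_i$.

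\emph{Step 3: $\Lie S=0$.} Otherwise $\Lie S$ contains some $\q_i$. Each $\xi\in\q_i$ acts on $\bar A$ as $\ad\mu_\xi$, where $\mu_\xi$ is unique up to a scalar. The element $\mu(\xi)=\sum[\mu_{x_a},\mu_{[x^a,\xi]}]$ does not depend on these scalars. Thus $\mu$ is $S$-equivariant, and $\ad\mu(\xi)=\xi$. So $\sum\mu(x_a)\mu(x^a)$ lies in $\bar A^S=k$. Its commutator with $b\in\bar A$ is
$$\sum x_ax^a(b)+2\sum x_a(b)\mu(x^a)=0.$$
Since $p>2$, the PBW theorem for restricted enveloping algebras shows that $\sum x_ax^a\notin\Lie S$ in $\cO(S)^*$. This contradicts \eqref{indep}.

\emph{Step 4.} Now $S$ is a finite group. Each $g\in S$ acts on $\bar A$ as conjugation by some $v_g$. By \eqref{indep} the $v_g$ are linearly independent, so they form a basis of $\bar A$. The group $S$ permutes the lines $kv_g$, so the trivial module $kv_1$ is a direct summand of $\bar A$. But $\bar A$ is a projective $S$-module, by the Galois isomorphism. Hence $p\nmid|S|$.

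Therefore $S$ lifts to a subgroup of $GL_n(\C)$, and has an abelian normal subgroup of index at most $\nu$. Its irreducible modules have dimension at most $\nu$, which contradicts the choice of $W_0$. \qed

\section{Splitting off the toral part}\label{fact}

In Sections \ref{fact} and \ref{hamsec}, $G=GL_n(\C)$ and $\g=\Lie G$.

A \emph{contractible twist} is a series $j=1+\sum_{d\ge1}j_d$, with $j_d\in U(\g)^{\ot2}$ of weight $d$ under some cocharacter $\lambda$ of $G$, such that
\begin{equation}\label{twist}
(\Delta\ot{\rm id})(j)\,(j\ot1)=({\rm id}\ot\Delta)(j)\,(1\ot j).
\end{equation}
The series is finite on each $W\ot W'$, and it defines a tensor structure on the forgetful functor. If $j$ is invariant under a subgroup $Q$, it also defines a tensor structure on the restriction functor $\Rep(G)\to\Rep(Q)$. We denote the latter monoidal functor by $\Res_j$.

\begin{theorem}\label{factor}
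Every classical fiber functor $F$ on $\Rep(G)$ is isomorphic to $F_A\circ\Res_j$, where
\begin{enumerate}
\item $A$ is a simple classical Galois object for a closed subgroup $Q\subset G$, and $Q^0$ is a torus;
\item $j$ is a $Q$-invariant contractible twist, whose cocharacter $\lambda$ centralizes $Q$.
\end{enumerate}
\end{theorem}

\subsection{Degeneration}\label{degen}
Write $F=F_c$, with $c$ acting on $Y\ot Y$. The classical symmetries form a closed $GL(Y)$-stable subset of $\End(Y\ot Y)$. By \cite[Theorem 1.4]{Ke}, there is a cocharacter $\lambda$ of $GL(Y)$ such that $c_0=\lim_{t\to0}\lambda(t)\cdot c$ exists and has a closed orbit. Let $Q$ be the support of $F_0=F_{c_0}$, and write $F_0=F_A\circ\Res$ with $A$ simple.

The group $Q$ is reductive. To see this, take a composition series of the $Q$-module $V$. It induces a filtration of $Y$ compatible with $c_0$. The operator $\gr c_0$ lies in the closure of the orbit of $c_0$, so it is conjugate to $c_0$. It is also the symmetry on $F_A(\gr V)$, so its fiber functor factors through the image of $Q$ in $GL(\gr V)$. By Lemma \ref{support}(3), this image has dimension at least $\dim Q$. So the unipotent radical of $Q$ is trivial. By Theorem \ref{toral}, $\T=Q^0$ is a torus.

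The weight spaces $A^\chi$, $\chi\in X(\T)$, are images under $F_A$ of weight spaces of $\cO(Q)$. Hence
\begin{equation}\label{weights}
\dim A^\chi=|Q/\T|\quad\text{for all }\chi.
\end{equation}

\subsection{The deformation complex}
Let $C^m$ be the algebra of natural endomorphisms of $F_0(W_1\ot\cdots\ot W_m)$, for $W_i\in\Rep(G)$. This is a cosimplicial algebra, and its complex is the Davydov--Yetter complex of $F_0$ \cite{Da}. Applying $F_A$ embeds $C_0^m=(U(\g)^{\ot m})^Q$ in $C^m$ as a cosimplicial subalgebra.

\begin{lemma}\label{qiso}
The inclusion $C_0^\bullet\subset C^\bullet$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The operators $a\mapsto u_Wau_W^{-1}\in A\ot\End W$, for $W\in\Rep(Q)$, define an action of $\cO(Q)$ on $A$. This is the Miyashita--Ulbrich action, and it is $Q$-equivariant when $Q$ acts on $\cO(Q)$ by conjugation. The map $\phi\mapsto u_W\phi u_W^{-1}$ identifies $\End(F_AW)$ with $(A\ot\End W)^Q$. Therefore
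$$C^m=\Hom_Q(\cO(G)^{\ot m},A).$$
Since $u_{W\ot W'}=(u_W)_1(u_{W'})_2$, the differential is that of the bar complex. So the cohomology is $\Ext_{\cO(G)}(\C,A)^Q$, where $\C$ is the residue field at $1$.

By the Hochschild--Kostant--Rosenberg theorem, the cohomology of $C_0^\bullet$ is $(\wedge\g)^Q=\Ext_{\cO(G)}(\C,\C)^Q$. It is therefore enough to show that $A$ is the direct sum of $\C\cdot1$ and of $\cO(Q)$-modules whose supports do not contain $1$.

Decompose $A$ according to the connected components of $Q$. On the summand belonging to $\T$, the action of $\cO(\T)$ commutes with $\T$, so it is locally finite by \eqref{weights}. It remains to compute the generalized eigenspace at $1$. Let $\mathfrak m$ be the maximal ideal of $1$. An element killed by $\mathfrak m$ is central, hence scalar.

Suppose that $a$ is killed by $\mathfrak m^2$. Then $u_Wau_W^{-1}=a+\xi$ for some $\xi\in\Lie\T$ independent of $W$. So $\ad a$ is the action of $\pm\xi$ on $A$. The map $t\mapsto ta-a$ is then an additive character of $\T$, so it vanishes. Thus $a$ lies in the finite dimensional algebra $A^\T$, and $\ad a$ has finitely many eigenvalues. By \eqref{weights}, $\xi=0$. Hence the generalized eigenspace is $\C\cdot 1$.
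\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
The cocharacter $\lambda$ fixes $c_0$, so it acts on $F_0$ by monoidal automorphisms. Its derivative is a $1$-cocycle of $C^\bullet$. There are no nonzero $1$-coboundaries, so by Lemma \ref{qiso} the derivative comes from $\g^Q$. Thus $\lambda$ comes from a cocharacter of $G$ that centralizes $Q$, and Lemma \ref{qiso} holds in each $\lambda$-weight.

The operator $c$ preserves the filtration of $Y\ot Y$ defined by $\lambda$. So $F$ is a filtered monoidal functor with $\gr F=F_0$. Split the filtration on each irreducible module. This identifies $F$ with the functor $F_0$, whose tensor structure is modified by an element $j=1+\sum_{d\ge1}j_d$. Here $j_d\in C^2$ has weight $d$, and $j$ satisfies \eqref{twist} in $C^3$.

Suppose that $j_1,\dots,j_{d-1}\in C_0^2$. The weight $d$ part of \eqref{twist} shows that the coboundary of $j_d$ lies in $C_0^3$. By Lemma \ref{qiso} in degrees $3$ and $2$, we have $j_d\in C_0^2+\partial x$ for some $x\in C^1$ of weight $d$. The change of splitting by $1\pm x$ moves $j_d$ into $C_0^2$ and does not affect the earlier terms. The product of these changes is finite on each $F_0(W)$. In the limit all $j_d$ lie in $C_0^2$.
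\end{proof}

\section{Contractible twists are Hamiltonian}\label{hamsec}

\begin{definition}\label{ham}
A classical fiber functor for a complex algebraic group, or a cocycle defining it, is \emph{Hamiltonian} if the functor has the form $F_A\circ\Res$ with the following properties. The algebra $A$ is a classical Galois object for a connected closed subgroup $S$. With $\s=\Lie S$ and $\n=[\s,\s]$:
\begin{enumerate}
\item $A$ is a domain.
\item There is an $S$-stable Lie subalgebra $\tilde\n\subset A$ which is an extension of $\n$ by $\C\cdot1$, such that each $\mu\in\tilde\n$ acts on $A$ by commutators as its image in $\n$ does.
\item The group $\Gamma$ of $S$-algebra automorphisms of $A$ that fix $\tilde\n$ pointwise has dimension at least $\dim\s/\n$.
\end{enumerate}
\end{definition}

Here $\Gamma$ is a closed subgroup of $GL(F_AV)$, for a faithful $S$-module $V$. It acts rationally on $A$, and its Lie algebra consists of the $S$-equivariant derivations that kill $\tilde\n$.

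\begin{theorem}\label{contr}
The fiber functor defined by a contractible twist $j$ is Hamiltonian.
\end{theorem}

The proof follows the idea of Drinfeld \cite{Dr} that a formal twist is governed by a central extension of a Lie subalgebra. Put $\fo=\C[[\hbar]]$ and $K=\C((\hbar))$.

\subsection{A splitting lemma}
A \emph{formal deformation} of $\C[[x_1,\dots,x_d]]$ is an $\hbar$-adically complete flat $\fo$-algebra with this reduction modulo $\hbar$. It is a complete local ring, and its $\fo$-linear derivations are continuous. The next lemma is an iterated form of the quantum Darboux--Weinstein theorem.

\begin{lemma}\label{darboux}
Let $\hat A$ be a formal deformation of $\C[[x_1,\dots,x_d]]$. Suppose that the reductions of its derivations span the tangent space at the origin. Then there are $p_1,q_1,\dots,p_r,q_r,z_1,\dots,z_s\in\hat A$, reducing to a system of coordinates, such that $[p_i,q_i]=\hbar^{a_i}$ with $a_i\ge1$, and all other pairs commute.
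\end{lemma}

\begin{proof}
We use induction on $d$, and may assume that $\hat A$ is not commutative. Let $a$ be maximal such that all commutators lie in $\hbar^a\hat A$. Then $\hbar^{-a}[\,,]$ reduces to a nonzero Poisson bracket. Its values generate an ideal that is stable under the given vector fields, and which is therefore the unit ideal.

So there is $p$ such that $\partial_q=\hbar^{-a}\ad p$ reduces to a vector field that does not vanish at the origin. Such a derivation is surjective, so we can solve $[p,q]=\hbar^a$. We may assume that $p$ and $q$ vanish at the origin. The derivations $\partial_q$ and $\partial_p=-\hbar^{-a}\ad q$ commute. By Taylor's formula, each element of $\hat A$ is uniquely a series $\sum p^iq^lb_{il}$, with $b_{il}$ in the centralizer $\hat A'$ of $p$ and $q$. The algebra $\hat A'$ is a formal deformation in $d-2$ variables.

Let $D$ be a derivation of $\hat A$. From $D[p,q]=0$ we get $\partial_p(Dp)+\partial_q(Dq)=0$. So there is a series $b$, with $b_{00}=0$, such that $\partial_pb=Dq$ and $\partial_qb=-Dp$. The derivation $D-\hbar^{-a}\ad b$ kills $p$ and $q$, so it preserves $\hat A'$. Since $b_{00}=0$, it agrees with $D$ on $\hat A'$ modulo the maximal ideal of $\hat A$. Hence $\hat A'$ satisfies the hypothesis of the lemma.
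\end{proof}

\subsection{Proof of Theorem \ref{contr}}
Put $j_\hbar=1+\sum\hbar^dj_d$. It is conjugate to $j$ by $\lambda(\hbar)\in G(K)$. So $j_\hbar$ and $j$ define isomorphic fiber functors over $K$. The twist $j$ is defined over a countable subfield of $\C$, and $\bar K\cong\C$ over that subfield. It is therefore enough to verify Definition \ref{ham} for $j_\hbar$ over $\bar K$.

\emph{Step 1: the group $S$ and the algebra $A$.} Let $\hat A=\Hom(U(\g),\fo)$, with
$$(f*f')(u)=(f\ot f')(\Delta(u)j_\hbar),\qquad(\xi f)(u)=-f(\xi u)\quad(\xi\in\g).$$
This is a formal deformation of the completed local ring of $G$ at $1$, and $\cO(G)\ot\fo$ is dense in it. The Lie algebra $\g$ acts by derivations, simply transitively modulo $\hbar$. The monoidal functor $W\mapsto(\hat A\ot W)^\g$ is the one defined by $j_\hbar$.

Apply Lemma \ref{darboux}. The center of $\hat A$ is $\fo[[z]]$. Put $\hat W=\hat A/(z)$ and $\cK=\hat W[\hbar^{-1}]$. The algebra $\cK$ is a domain with center $K$. By the Poincar\'e lemma, every derivation of $\hat W$ is inner in $\cK$.

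The map $\g[[\hbar]]\to\fo^s$, $\xi\mapsto(\xi z_i|_{z=0})_i$, is surjective. Its kernel $\h_\fo$ is the stabilizer of the ideal $(z)$. It acts on $\hat W$, simply transitively modulo $\hbar$. Let $\epsilon:\hat W\to\fo$ be the constant term of an ordered series in the $p_i,q_i$. By Taylor's formula modulo $\hbar$, this functional identifies $\hat W$ with the coinduced module $\Hom_\fo(U(\h_\fo),\fo)$. Consequently, for $\h=\h_\fo\ot_\fo K$,
\begin{equation}\label{acyclic}
H^1(\h,\cK)=0.
\end{equation}
Also, $\epsilon$ identifies $(\hat W\ot_\fo M)^{\h_\fo}$ with $M$, for every $\h_\fo$-module $M$ that is $\fo$-free of finite rank.

Let $S\subset G_K$ be the smallest algebraic subgroup whose Lie algebra $\s$ contains $\h$. It is connected and normalizes $\h$, and $\n=[\s,\s]=[\h,\h]$ \cite[\S7]{Bo}. For $S$-modules, $\h$-stable subspaces are $S$-stable and $\h$-maps are $S$-maps.

Every finite dimensional $S$-module is a subquotient of a $G_K$-module, so it has an $\h_\fo$-stable lattice. Hence $M\mapsto(\cK\ot_KM)^\h$ is an exact functor on $\Rep(S)$ that preserves dimensions. Multiplication in $\cK$ makes it monoidal, because $\epsilon$ is multiplicative modulo $\hbar$. The projection $\hat A\to\hat W$ identifies the fiber functor of $j_\hbar$ with the composite of this functor and restriction.

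The corresponding Galois object $A$ is the sum of all finite dimensional $\h$-submodules of $\cK$ that come from $S$-modules. It contains the image of $\cO(G)$. It is a domain, and it remains one over each finite extension $\C((\hbar^{1/e}))$ of $K$, by the same argument applied to $\hat W[\hbar^{1/e}]$. This proves (1).

\emph{Step 2: inner derivations.} Let $\tilde\h=\{\mu\in\cK\mid\ad\mu\in\h\}$. This is a central extension of $\h$ by $K$. The commutator induces an $\h$-map $\kappa:\wedge^2\h\to\tilde\h$. Since $\wedge^2\h$ is an $S$-module, the image of $\kappa$ lies in $A$, and $\kappa$ is an $S$-map. So $\tilde\n=K+\operatorname{im}\kappa$ satisfies (2).

\emph{Step 3: equivariant derivations.} Let $\mathcal L$ be the space of pairs $(\zeta,\delta)$, where $\zeta\in\s$, and $\delta$ is a derivation of $\tilde\h$ that kills $K$ and induces $\ad\zeta$ on $\h$. The group $S$ acts rationally on $H^2(\h,K)$, and $\h$ acts trivially. So $S$ acts trivially, and every $\zeta$ has such a lift $\delta$. Therefore
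$$\dim\mathcal L=\dim\s+\dim\h/\n.$$

Given $(\zeta,\delta)\in\mathcal L$, the map $\h=\tilde\h/K\to\cK$ induced by $\delta$ is a $1$-cocycle. By \eqref{acyclic} there is $b\in\cK$, unique up to a scalar, with $\delta(\mu)=[b,\mu]$ for all $\mu\in\tilde\h$. Consider the derivation
$$D=\zeta-\ad b:A\to\cK.$$
For $\xi=\ad\mu\in\h$ we have $[D,\xi]=[\zeta,\xi]-\ad\delta(\mu)=0$. So $D$ is an $\h$-map. Hence it preserves $A$ and commutes with $S$. It kills $\tilde\n$, because $\zeta$ and $\delta$ act in the same way on $\operatorname{im}\kappa$.

Suppose that $D=0$. Then the projection $\hat A\to\cK$ intertwines $\zeta$ with $\ad b$ on $\cO(G)$, and so on all of $\hat A$ by continuity. Evaluating on the $z_i$ gives $\zeta\in\h$, say $\zeta=\ad\mu$. By density again, $b-\mu$ is central, so $\delta=\ad\mu$. Thus the kernel of $(\zeta,\delta)\mapsto D$ has dimension at most $\dim\h$. Its image has dimension at least $\dim\s-\dim\n$, which proves (3). \qed

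\section{Primitive ideals for Hamiltonian cocycles}\label{prim}

Fix $S$, $A$, $\tilde\n$ and $\Gamma$ as in Definition \ref{ham}. Let $R$ be a commutative affine algebra with a rational $S$-action, and put
$$T=F_A(R)=(A\ot R)^S.$$
The group $\Gamma$ acts rationally on $T$. In this section we assume that $T$ is Noetherian. We note that $A$ is an Ore domain, by \eqref{growth}.

\subsection{The algebra $\cW$}
Let $\cB=A\ot T^{\rm op}$. The group $S$ acts on the first factor, and $\Gamma$ acts on both. The algebra $\cB$ acts on $A\ot R$ by $(a\ot t)\cdot x=(a\ot1)xt$. By \eqref{descent}, the map $b\mapsto b\cdot1$ is a bijection $\cB\to A\ot R$. It is equivariant for $S\times\Gamma$. For $f\in R$, define $\theta(f)\in\cB$ by $\theta(f)\cdot1=1\ot f$.

Since $1\ot R$ is central in $A\ot R$, the map $\theta$ is an algebra homomorphism. It is $S$-equivariant, its image is fixed by $\Gamma$, and $\cB=A\,\theta(R)$. If $\mu\in\tilde\n$ lies over $\xi\in\n$, then $\ad\mu$ acts on $\cB$ as $\xi$ does. In particular,
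$$[\mu,\theta(f)]=\theta(\xi f).$$

Let $\cU\subset A$ be the subalgebra generated by $\tilde\n$. Choose lifts $\mu_i$ of a basis $\xi_i$ of $\n$. For an ordered monomial we have $\mu^\alpha a=\xi^\alpha(a)+\sum_{|\beta|<|\alpha|}\xi^\beta(a)b_\beta$, with $b_\beta\in A$ independent of $a$. So the ordered monomials are linearly independent, by \eqref{indep}. Thus $\cU$ is the twisted enveloping algebra $U^\omega(\n)$ of the extension $\tilde\n$, and
$$\cW:=\cU\,\theta(R)\cong R\#U^\omega(\n)$$
is an $S$-stable subalgebra of $\cB^\Gamma$.

Choose a finite dimensional submodule $R_1\subset R$ that contains $1$ and generates $R$. Then $\cW$ is generated by the finite dimensional Lie algebra $\tilde\n+\theta(R_1)$. By (M), it satisfies the DME.

\subsection{Contraction and extension}
For an ideal $I$ of $T$, put
$$\alpha(I)=(A\ot I)\cap\cW.$$
This is an $S$-stable ideal of $\cW$.

Conversely, let $\fa$ be an $S$-stable ideal of $\cW$. Then $\cB\fa=A\fa$ is an $S$-stable left ideal of $\cB$. By \eqref{descent} it equals $A\ot\beta(\fa)$ for a $\Gamma$-stable subspace $\beta(\fa)\subset T$. In particular it is stable under right multiplication by $A$. It is also stable under right multiplication by $\theta(R)$. So it is a two-sided ideal, and $\beta(\fa)$ is an ideal of $T$. We have
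$$\cB\fa_1\cdot\cB\fa_2=\cB\fa_1\fa_2,\qquad\beta(\fa)\subset I\iff\fa\subset\alpha(I).$$

\begin{lemma}\label{rational}
If $P$ is $\Gamma$-prime, then $\alpha(P)$ is $S$-prime. If $P$ is $\Gamma$-rational, then $\alpha(P)$ is $S$-rational.
\end{lemma}

\begin{proof}
The first claim follows from the two formulas above. For the second, put $\bar\cB=A\ot(T/P)^{\rm op}$ and $\bar\cW=\cW/\alpha(P)\subset\bar\cB$. Let $\fa\subset\bar\cW$ be a nonzero $S$-stable ideal, and $\phi:\fa\to\bar\cW$ an equivariant bimodule map. Write $\bar\cB\fa=A\ot I$, where $I$ is a nonzero $\Gamma$-stable ideal of $T/P$. We claim that
$$\psi\Big(\sum b_ix_i\Big)=\sum b_i\phi(x_i)\qquad(b_i\in\bar\cB,\ x_i\in\fa)$$
is well defined on $\bar\cB\fa$.

The elements $\sum b_i\phi(x_i)$ with $\sum b_ix_i=0$ form an $S\times\Gamma$-stable left ideal. It has the form $A\ot L$, with $L$ a $\Gamma$-stable one-sided ideal of $T/P$. Since $\phi(x)x'=x\phi(x')$ for $x,x'\in\fa$, we have $(A\ot L)\fa=0$. Hence $(A\ot L)(A\ot I)=0$. As $P$ is $\Gamma$-prime, $L=0$, which proves the claim.

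The map $\psi$ is $S\times\Gamma$-equivariant, left $\bar\cB$-linear and right $\theta(R)$-linear. By \eqref{descent} it equals ${\rm id}\ot\psi_0$ for some $\psi_0:I\to T/P$, so it is also right $A$-linear. Thus $\psi_0$ is a $\Gamma$-equivariant bimodule map. It is scalar by hypothesis, and therefore so is $\phi$.
\end{proof}

The next proposition shows that contraction to $\cW$ detects the size of a $\Gamma$-stable ideal. It is the only place where the lower bound on $\dim\Gamma$ is used.

\begin{proposition}\label{gk}
For every proper $\Gamma$-stable ideal $I$ of $T$,
$$\GK(\cW/\alpha(I))=\GK(T/I)+\dim\n.$$
\end{proposition}

\begin{proof}
Bars denote images modulo $I$ or $A\ot I$. Put $R_m=R_1^m$ and $T_m=F_A(R_m)$. Then $T_m=T_1^m$, so the function $h(m)=\dim\bar T_m$ measures the growth of $T/I$. Let $\cU_m$ be the standard filtration of $\cU$, and put $\cW_m=\cU_m\theta(R_m)$. The function $\dim\bar\cW_m$ measures the growth of $\bar\cW$. We show that it lies between two positive constant multiples of $m^{\dim\n}h(m)$.

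The image of $\theta(R_m)$ spans the free left $A$-module $A\ot\bar T_m$, which has rank $h(m)$. Since $A$ is an Ore domain, this image contains $h(m)$ elements that are left independent over $A$. Therefore
$$\dim\bar\cW_m\ge h(m)\dim\cU_m,$$
which gives the lower bound.

For the upper bound, choose the module $V$ in \eqref{growth} so large that $\tilde\n\subset A_1$ and $\theta(R_1)\subset A_1\ot T_1$. Then $\bar\cW_m\subset(A_{2m}\ot\bar T_m)^\Gamma$. Let $C_m\subset\cO(\Gamma)$ be the coefficient space of the $\Gamma$-module $F_A(V^{\ot m})$. We have $C_m=C_1^m$, and $C_1$ generates $\cO(\Gamma)$. So $N=\dim C_m$ is at least a positive constant times $m^{\dim\Gamma}$.

Let $\tau:A\to A\ot\cO(\Gamma)$ be the coaction. For $W=V^{\ot m}$, the matrix $u_W^{-1}\tau(u_W)$ is the coefficient matrix of $F_AW$. So the left $A$-span of $\tau(A_m)$ is $A\ot C_m$. Hence there are $a_1,\dots,a_N\in A_m$ such that the $\tau(a_i)$ are left independent over $A$. We claim that
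$$\bar\cW_m^{\oplus N}\to A_{3m}\ot\bar T_m,\qquad(b_i)\mapsto\sum b_i(a_i\ot1),$$
is injective. The $b_i$ are $\Gamma$-invariant, so if this sum vanishes then $\sum b_i(\gamma a_i\ot1)=0$ for all $\gamma\in\Gamma$. Expanding in a basis of $\bar T_m$, we get $b_i=0$ by the choice of the $a_i$.

It follows from \eqref{growth} that $\dim\bar\cW_m=O(m^{\dim S-\dim\Gamma}h(m))$. Finally, $\dim S-\dim\Gamma\le\dim\n$.
\end{proof}

\begin{theorem}\label{hamdme}
The algebra $T$ satisfies the DME. The map $\alpha$ is a finite-to-one map from $\Gamma$-rational ideals of $T$ to $S$-rational ideals of $\cW$.
\end{theorem}

\begin{proof}
Let $P\subsetneq P'$ be $\Gamma$-primes. The Noetherian algebra $T/P$ is semiprime. Its ideal $P'/P$ has zero annihilator, so it contains a regular element. Hence $\GK(T/P')\le\GK(T/P)-1$ \cite[Proposition 3.15]{KL}. These dimensions are finite, since $\dim T_m=\dim R_m$. By Proposition \ref{gk},
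\begin{equation}\label{inc}
\alpha(P)\subsetneq\alpha(P').
\end{equation}

Now let $P$ be $\Gamma$-rational. By Lemma \ref{rational}, (M) and (Lo), the ideal $\alpha(P)$ is $S$-locally closed. So there is an $S$-stable ideal $\fa\supsetneq\alpha(P)$ that lies in every $S$-prime strictly containing $\alpha(P)$. By \eqref{inc}, every $\Gamma$-prime $P'\supsetneq P$ contains $\beta(\fa)$, whereas $P$ does not. Thus $P$ is $\Gamma$-locally closed, and the DME follows from (Lo).

By \eqref{inc}, a $\Gamma$-prime $P$ with $\alpha(P)=\fa$ is minimal among the $\Gamma$-primes containing $\beta(\fa)$. There are finitely many of these, since $T$ is Noetherian.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a faithful $G$-module $V$ such that $\cO(X)$ is an equivariant quotient of $\Sym V$. Then $\cO(X)_J$ is a quotient of $(\Sym V)_J$. So it is enough to treat $T=F(\Sym V)$, for a classical fiber functor $F$ on $\Rep(GL(V))$.

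Write $F=F_A\circ\Res_j$ as in Theorem \ref{factor}, and let $\T=Q^0$. Let $R'$ be $\Sym V$ with its product twisted by $j$. Then $Q$ acts on the algebra $R'$, and $T=(A\ot R')^Q$.

\emph{Step 1: the algebra $R'$.} Give a homogeneous polynomial of degree $m$ and $\lambda$-weight $l$ the degree $m_0m-l$, where $m_0$ is so large that all generators have positive degree. This defines a $Q$-stable algebra filtration of $R'$ with $\gr R'=\Sym V$. So $R'$ is Noetherian. By Theorems \ref{contr} and \ref{hamdme}, it satisfies the DME.

\emph{Step 2: torus twists of $R'$.} Let $\cQ$ be a twisted group algebra of the lattice $X(\T)$, and put $R''=(\cQ\ot R')^\T$. This is a cocycle twist of the $X(\T)$-graded algebra $R'$. The algebra $\gr R''$ is a quantum affine space, so $R''$ is Noetherian of finite Gelfand--Kirillov dimension.

The algebras $R'$ and $R''$ have the same graded ideals, the same products of graded ideals, and the same bimodule maps of degree zero between graded subquotients. So they have the same $\T$-rational ideals and the same $\T$-locally closed ideals. By (Lo), $R''$ satisfies the DME.

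\emph{Step 3: finite extensions.} Put $B=(A\ot R')^\T$. It contains the finite dimensional $Q/\T$-Galois object $A^\T$, and $B^{Q/\T}=T$. By \eqref{descent}, $B$ is free of finite rank over $T$ on both sides.

The algebra $A$ is simple and strongly $X(\T)$-graded, with finite dimensional components. By the graded Wedderburn theorem, $A\cong\End(M)\ot\cQ_1$. Here $M$ is a finite dimensional $\T$-module, and $\cQ_1$ is a twisted group algebra of a sublattice $X_1\subset X(\T)$ of finite index. Let $n_y$ be the number of weights of $M$ in the coset $y\in X(\T)/X_1$, counted with multiplicity. By \eqref{weights}, $\sum_yn_yn_{y+\chi}$ is independent of $\chi$. The Cauchy--Schwarz inequality shows that all the $n_y$ are equal.

The cocycle of $\cQ_1$ may be taken to be a bicharacter, and it extends to $X(\T)$. So $\cQ_1$ is a subalgebra of an algebra $\cQ$ as in Step 2. Put
$$\tilde B=(\End(M)\ot\cQ\ot R')^\T.$$
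Conjugation by a diagonal matrix of homogeneous units of $\cQ$ gives $\tilde B\cong{\rm Mat}_{\dim M}(R'')$.

The factor $\cQ$ defines a grading of $\tilde B$ by $X(\T)/X_1$, whose identity component is $B$. Since the $n_y$ are equal, the matrix algebra $(\End(M)\ot\cQ)^\T$ contains a unit in each degree. So $\tilde B$ is free of finite rank over $B$ on both sides.

We have obtained finite free extensions $T\subset B\subset{\rm Mat}_{\dim M}(R'')$. Hence $B$ and $T$ are Noetherian of finite Gelfand--Kirillov dimension. Applying (Le) twice, we conclude that $T$ satisfies the DME.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
By Theorem \ref{main}, $T=\cO(X)_J$ is Noetherian, so Section \ref{prim} applies with $R=\cO(X)$. Both $T$ and $\cW$ satisfy the DME. So (Lo) identifies $\Prim(T)/\Gamma$ with the set of $\Gamma$-rational ideals of $T$, and $\Prim(\cW)/S$ with the set of $S$-rational ideals of $\cW$. The assertions are now Theorem \ref{hamdme} and Proposition \ref{gk}.
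\end{proof}

\section{Examples}\label{ex}

\begin{example}
Let $G$ be unipotent, and let $S$ be the support of $J$. By \cite{G1}, the Galois object of $S$ is a Weyl algebra $A\cong U^\omega(\s)$, on which $S$ acts by conjugation. Each character $\chi\in(\s/\n)^*$ gives an $S$-automorphism $x\mapsto x+\chi(x)$ of $A$ that fixes $\tilde\n$. So $J$ is Hamiltonian.

For ${}_J\cO(G)_J$ the group in Theorem \ref{compare} is $S^{\rm op}\times S$, and
$$\cW=\cO(G)\#U^{\omega'}(\n^{\rm op}\oplus\n)$$
for a suitable cocycle $\omega'$. If $Z$ is a double coset of $S$, then $\beta(\mathcal I(Z)\cW)$ is the ideal $\mathcal I(Z)$ of ${}_J\cO(G)_J$ studied in \cite{G2,BG}.
\end{example}

\begin{example}
Let $S=\mathbb G_m\ltimes\mathbb G_a$, with $\s=\langle h,e\rangle$ and $[h,e]=e$. Let $A=U(\s)[e^{-1}]$, with the adjoint action. In suitable coordinates $t,b$ on $S$,
$$\rho(e)=e\ot t,\qquad\rho(h)=h\ot1-e\ot b.$$
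These formulas show that $A$ is a classical Galois object. It corresponds to the Jordanian twist. Here $\tilde\n=\C\oplus\C e$, and $\Gamma=\mathbb G_a$ acts by adding constants to $h$.

For any affine $S$-variety $X$, the algebra $\cW$ is the Ore extension $\cO(X)[e;\partial]$, where $\partial$ is the locally nilpotent derivation given by the action of $e$. Theorem \ref{compare} maps the $\Gamma$-orbits of primitive ideals of the Jordanian deformation of $\cO(X)$, with finite fibers, to the $S$-orbits of primitive ideals of this Ore extension.
\end{example}

\begin{thebibliography}{BLLM}

\bibitem[BBS]{BBS} J. Bell, K. Brown and J. T. Stafford, Pointed Hopf algebras, the Dixmier--Moeglin equivalence and Noetherian group algebras, arXiv:2507.23730.

\bibitem[BLLM]{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez and R. Moosa, Poisson algebras via model theory and differential-algebraic geometry, J. Eur. Math. Soc. 19 (2017), 2019--2049.

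\bibitem[BLM]{BLM} J. Bell, O. Le\'on S\'anchez and R. Moosa, $D$-groups and the Dixmier--Moeglin equivalence, Algebra Number Theory 12 (2018), 343--378.

\bibitem[BL]{BL} J. Bell and W. H. Leung, The Dixmier--Moeglin equivalence for cocommutative Hopf algebras of finite Gelfand--Kirillov dimension, Algebr. Represent. Theory 17 (2014), 1843--1852.

\bibitem[Bo]{Bo} A. Borel, Linear algebraic groups, 2nd ed., Springer, 1991.

\bibitem[BG]{BG} K. Brown and S. Gelaki, Twisted unipotent groups, arXiv:2407.07005.

\bibitem[BGo]{BGo} K. Brown and K. Goodearl, Lectures on algebraic quantum groups, Birkh\"auser, 2002.

\bibitem[C]{C} K. Coulembier, Monoidal abelian envelopes, Compos. Math. 157 (2021), 1584--1609.

\bibitem[Da]{Da} A. Davydov, Twisting of monoidal structures, arXiv:q-alg/9703001.

\bibitem[DP]{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976), 330--354.

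\bibitem[Do]{Do} S. Donkin, On tilting modules for algebraic groups, Math. Z. 212 (1993), 39--60.

\bibitem[Dr]{Dr} V. Drinfeld, On constant quasiclassical solutions of the Yang--Baxter quantum equation, Soviet Math. Dokl. 28 (1983), 667--671.

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, On cotriangular Hopf algebras, Amer. J. Math. 123 (2001), 699--713.

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, The representation theory of cotriangular semisimple Hopf algebras, Int. Math. Res. Not. (1999), 387--394.

\bibitem[G1]{G1} S. Gelaki, Twisting of affine algebraic groups, I, arXiv:1406.2987.

\bibitem[G2]{G2} S. Gelaki, Twisting of affine algebraic groups, II, arXiv:2009.07760.

\bibitem[G3]{G3} S. Gelaki, Twisting of affine algebraic groups, III, arXiv:2610.29948.

\bibitem[G4]{G4} S. Gelaki, Hopf $2$-cocycles for certain affine algebraic reductive groups, arXiv:2607.18599.

\bibitem[GL]{GL} K. Goodearl and E. Letzter, The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, Trans. Amer. Math. Soc. 352 (2000), 1381--1403.

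\bibitem[Ja]{Ja} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978), 299--316.

\bibitem[KL]{KL} G. Krause and T. Lenagan, Growth of algebras and Gelfand--Kirillov dimension, revised ed., Amer. Math. Soc., 2000.

\bibitem[Le]{Le} E. Letzter, Primitive ideals in finite extensions of Noetherian rings, J. London Math. Soc. 39 (1989), 427--435.

\bibitem[L1]{L1} M. Lorenz, Group actions and rational ideals, Algebra Number Theory 2 (2008), 467--499.

\bibitem[L2]{L2} M. Lorenz, Algebraic group actions on noncommutative spectra, Transform. Groups 14 (2009), 649--675.

\bibitem[Mo]{Mo} C. Moeglin, Id\'eaux primitifs des alg\`ebres enveloppantes, J. Math. Pures Appl. 59 (1980), 265--336.

\bibitem[Mov]{Mov} M. Movshev, Twisting in group algebras of finite groups, Funct. Anal. Appl. 27 (1993), 240--244.

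\bibitem[Sch]{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990), 167--195.

\bibitem[Sk]{Sk} S. Skryabin, Hopf Galois extensions, triangular structures, and Frobenius Lie algebras in prime characteristic, J. Algebra 277 (2004), 96--128.

\bibitem[U]{U} K.-H. Ulbrich, Fibre functors of finite dimensional comodules, Manuscripta Math. 65 (1989), 39--46.

\end{thebibliography}

\end{document}
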